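\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title[Reaction-diffusion with an arbitrary catalyst]{Decay toward equilibrium via capacity\\ for a reaction-diffusion system with an arbitrary catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reaction-diffusion system of the reaction $2\mathcal A\rightleftharpoons2\mathcal B$ with a rate $k(x,t)\ge0$. Desvillettes and Phung obtained exponential convergence to equilibrium when $k$ is bounded below on a fixed open subset of a ball. On any bounded Lipschitz domain, we find the necessary and sufficient condition on $k$ for convergence, and the one for uniform exponential convergence, together with the best exponent. Both conditions involve a parabolic capacity of $k$. They come from a decay estimate whose constants depend neither on $k$ nor on the initial data. When the diffusion rates differ, we also show that a bounded catalyst acting during a time $O(\log t)$ in $(0,t)$ can produce exponential convergence, and that $\log t$ is optimal. The capacity criterion extends to complex balanced networks without boundary equilibria.
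\end{abstract}

\maketitle

\section{Introduction and main results}

Two species $\mathcal A$ and $\mathcal B$, with concentrations $a,b\ge0$ and diffusion rates $d_1,d_2>0$, undergo the reaction
\[
\mathcal A+\mathcal A\ \rightleftharpoons\ \mathcal B+\mathcal B
\]
in a closed vessel $\Omega$. Throughout, $\Omega$ is a bounded connected Lipschitz open subset of $\R^n$, $n\ge1$, with $|\Omega|=1$. The speed of the reaction is set by a \emph{catalyst}, by which we mean any measurable function $k\ge0$ that is bounded on $\Omega\times(0,T)$ for each finite $T$. No bound is required as $t\to\infty$. Mass action kinetics leads to
\begin{equation}\label{sys}
\begin{cases}
\partial_ta-d_1\Delta a=k\,(b^2-a^2)&\text{in }\Omega,\\
\partial_tb-d_2\Delta b=k\,(a^2-b^2)&\text{in }\Omega,\\
\partial_na=\partial_nb=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
By a \emph{solution issued from time $s\ge0$} we mean the bounded weak solution on $\Omega\times(s,\infty)$ with data at time $s$ such that
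\[
0\le a_0,b_0\in L^\infty(\Omega),\qquad\io(a_0+b_0)=2.
\]
It exists and is unique by the standard theory, since the squares $[0,M]^2$ are invariant. We write $\|\cdot\|_p$ for the $L^p$ norm, on one or two copies of $\Omega$, and $\|\cdot\|=\|\cdot\|_2$. The mass $\io(a+b)$ is conserved, and $E(t):=\|a(t)-1\|^2+\|b(t)-1\|^2$ satisfies
\begin{equation}\label{energy}
\frac12E'+\io\Big(d_1|\nabla a|^2+d_2|\nabla b|^2+k\,(a+b)(a-b)^2\Big)=0.
\end{equation}
The question is for which catalysts $E$ tends to zero, and how fast.

\medskip

For rates bounded below on all of $\Omega$, exponential convergence is obtained by the entropy method, see \cite{DF}. Desvillettes and Phung \cite{DP} proved by logarithmic convexity that
\begin{equation}\label{exp}
E(t)\le\gamma\,e^{-\lambda t}E(0)\qquad(t\ge0)
\end{equation}
when $\Omega$ is a ball, $n\le3$, the data are smooth and bounded away from zero, and $k$ is smooth, bounded, and at least $k_0>0$ on a fixed smaller ball. Their constants depend on the data and on $\|k\|_\infty$. Desvillettes, Phung and Tang \cite{DPT} then treated complex balanced networks without boundary equilibria on Lipschitz domains. There each rate is bounded below on a fixed set which supports a Poincar\'e inequality. For one system of three species they allow fixed measurable sets, and some degenerate diffusion. All these conditions are sufficient ones, and they ask the catalyst to be present at the same place at all times.

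\medskip

To state the exact condition, we introduce the solution $p\in[0,1]$ of the scalar linear problem
\begin{equation}\label{defp}
\partial_tp-\Delta p=k\,(1-p),\qquad\partial_np=0,\qquad p(\cdot,s)=0,
\end{equation}
and we call
\[
\sigma_k(s,t):=\io p(x,t)\,dx\in[0,1]
\]
the \emph{capacity} of $k$ on $(s,t)$. It does not involve $d_1$ or $d_2$. It is a space-time version of the scattering length of a potential, whose links with capacity and with the lowest eigenvalue were studied by Kac and Luttinger \cite{KL} and by Taylor \cite{T}. For $j\in\mathbb N=\{0,1,\dots\}$ and $0\le s\le t$, we put
\[
\sigma_j:=\sigma_k(j,j+1),\qquad\Sigma_k(s,t):=\sum_{s-1<j<t}\sigma_j,\qquad\rho_k(s,t):=\sup\frac{E(t)}{E(s)}.
\]
The supremum runs over the solutions issued from time $s$ with $E(s)\neq0$. Finally, $V_k(t,s)$ denotes the propagator of the linearized Neumann problem
\begin{equation}\label{lin}
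\partial_tu-d_1\Delta u=2k\,(v-u),\qquad\partial_tv-d_2\Delta v=2k\,(u-v)
\end{equation}
on $X:=\{(u,v)\in L^2(\Omega)^2:\io(u+v)=0\}$.

\begin{theo}\label{t1}
There exist $\beta,C>0$, depending only on $\Omega,d_1,d_2$, such that for every catalyst $k$ and every solution issued from time $s$,
\begin{align}
E(t)&\le2\,e^{-\beta\Sigma_k(s,t)}E(s)&&\text{for }t\ge s,\label{decay}\\
\|(a-1,b-1)(t)\|_\infty&\le C\,e^{-\beta\Sigma_k(s,t)/2}&&\text{for }t\ge s+2.\label{decayinf}
\end{align}
Moreover:
\begin{enumerate}
\item[(i)] All solutions issued from time $0$ converge to $(1,1)$ in $L^2$ if and only if
\[
\sum_{j\ge0}\sigma_j=\infty.
\]
\item[(ii)] There exist $\gamma,\lambda>0$ such that
\begin{equation}\label{unif}
\rho_k(s,t)\le\gamma\,e^{-\lambda(t-s)}\quad\text{for all }t\ge s\ge0
\end{equation}
if and only if $\inf_{s\ge0}\sigma_k(s,s+T)>0$ for some $T>0$.
\item[(iii)] For a given $\lambda>0$, estimate \eqref{unif} holds with some $\gamma$ if and only if
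\[
\sup_{t\ge s\ge0}e^{\lambda(t-s)}\|V_k(t,s)\|^2<\infty.
\]
\end{enumerate}
\end{theo}

The capacity is easy to estimate. We shall see in Lemma \ref{lcap} that
\begin{equation}\label{capmass}
\frac1e\int_j^{j+1}\!\!\io\min(k,1)\le\sigma_j\le\int_j^{j+1}\!\!\io k.
\end{equation}
If $k\ge k_0$ on a measurable set $\omega$, we thus get \eqref{exp} with $\gamma=2$ and $\lambda=\beta\min(k_0,1)|\omega|/e$, for all data. This contains the decay estimate of \cite{DP}. For bounded $k$, the conditions in (i) and (ii) become
\[
\int_0^\infty\!\!\io k=\infty\qquad\text{and}\qquad\inf_{s\ge0}\int_s^{s+T}\!\!\io k>0.
\]
If $k=k(x)\not\equiv0$, then (iii) and Lemma \ref{lpert} give $e^{-2\lambda_kt}\le\rho_k(0,t)\le\gamma e^{-2\lambda_kt}$, where $\lambda_k$ is the spectral gap of \eqref{lin}.

For unbounded catalysts, neither side of \eqref{capmass} can replace $\sigma_j$. Let $n\ge3$, and let $k=\kappa_j\mathbf 1_{B(x_j,r_j)}$ for $j<t<j+1$, with $B(x_j,r_j)\subset\Omega$. Then, up to constants depending on $\Omega$,
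\begin{equation}\label{balls}
\sigma_j\asymp\min\big(\kappa_jr_j^n,\ r_j^{n-2}\big).
\end{equation}
If $\sum r_j^{n-2}<\infty$, convergence fails however large the $\kappa_j$ are. If $r_j^{n-2}\asymp1/(1+j)$ and $\kappa_j=r_j^{-2}$, it holds, although $\{k>0\}$ has finite measure in $\Omega\times(0,\infty)$.

\medskip

The hypotheses of \cite{DP,DPT} are lower bounds on the catalyst. The next theorem says that \eqref{decay} is, up to the value of $\beta$, all that can be deduced from a bounded lower bound. It therefore identifies the weakest hypothesis of this kind for \eqref{exp}.

\begin{theo}\label{t2}
Let $\bar\kappa\ge1$. There exists $C=C(\Omega,d_1,d_2,\bar\kappa)$ such that for every catalyst $k\le\bar\kappa$ and every $t>0$,
\begin{equation}\label{two}
e^{-C\Sigma_k(0,t)}\le\sup_{k\le k'\le\bar\kappa+1}\rho_{k'}(0,t)\le2\,e^{-\beta\Sigma_k(0,t)}.
\end{equation}
Estimate \eqref{exp} holds, with the same $\gamma,\lambda>0$ for all data and all catalysts $k'\ge k$, if and only if
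\begin{equation}\label{mean}
\liminf_{t\to\infty}\frac1t\int_0^t\!\!\io k>0.
\end{equation}
If $d_1=d_2$, the lower bound in \eqref{two} holds for $\rho_k(0,t)$ itself.
\end{theo}

One might expect the last assertion to be true for all diffusion rates. It fails whenever they differ.

\begin{theo}\label{t3}
\begin{enumerate}
\item[(i)] If $d_1\ne d_2$, there is a smooth bounded catalyst, vanishing for $t\notin\bigcup_{j\ge4}[2^j,2^j+3]$, for which \eqref{exp} holds with $\gamma,\lambda>0$ independent of the data. In particular $\int_0^t\|k(s)\|_\infty\,ds=O(\log t)$.
\item[(ii)] For any $d_1,d_2>0$, if $k$ is bounded and \eqref{exp} holds with $\gamma,\lambda>0$ independent of the data, then
\[
\liminf_{t\to\infty}\frac1{\log t}\int_0^t\|k(s)\|_\infty\,ds>0.
\]
\end{enumerate}
\end{theo}

Adding catalyst can therefore destroy exponential convergence. Indeed, replace the catalyst of (i) by the larger one $k'(t)=\|k(t)\|_\infty$. Homogeneous solutions then satisfy $E(t)=\exp(-8\int_0^tk')E(0)$, which decays only like a power of $t$. So when $d_1\ne d_2$, no condition that is monotone in $k$ characterizes \eqref{exp} for a single catalyst and a single initial time. This is the reason for the uniformity in $s$ in Theorem \ref{t1}(ii), and in $k'$ in Theorem \ref{t2}.

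\medskip

As in \cite{DP}, we deduce the decay from an observation estimate at a single time. Its proof is different, and uses a weight built from the solution of \eqref{defp}. The condition in Theorem \ref{t1}(ii) is of the type called persistent excitation in control theory, see \cite{HST}. Theorem \ref{t3}(i) rests on a reversal of the sign of $\io(a-b)$, similar to the reversal of temperatures by successive thermal contacts described in \cite{MP}. Short pulses were used to speed up the decay of damped wave equations in \cite{GGH}.

Estimates \eqref{decay} and \eqref{decayinf} are proved in Section \ref{s2}, and the observation estimate in Section \ref{s3}. Section \ref{s4} completes the proof of Theorem \ref{t1}, and Section \ref{s5} contains those of Theorems \ref{t2} and \ref{t3}. Section \ref{s6} extends the capacity criterion to networks. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\Omega,d_1,d_2$, and $\bar f:=\io f$.

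\section{Proof of the decay estimates}\label{s2}

We begin with the elementary properties of the capacity.

\begin{lem}\label{lcap}
The capacity is nondecreasing and subadditive, both in $k$ and in the interval $(s,t)$. The solution of \eqref{defp} satisfies
\begin{equation}\label{capen}
\int_s^t\!\!\io k(1-p)=\sigma_k(s,t),\qquad\int_s^t\!\!\io\Big(|\nabla p|^2+k(1-p)^2\Big)\le\sigma_k(s,t).
\end{equation}
Estimates \eqref{capmass} and \eqref{balls} hold.
\end{lem}

\begin{proof}
With obvious notation, the comparison principle gives $p_k\le p_{k+k'}\le p_k+p_{k'}$. The properties in the interval follow, because $\sigma_k(s,t)=\sigma_{k\mathbf 1_{(s,t)}}(0,T)$ for $T\ge t$. We get \eqref{capen} by testing \eqref{defp} with $1$ and with $1-p$, since $\frac12(1-(1-p)^2)\le p$. The identity in \eqref{capen} gives the upper bound in \eqref{capmass}. Applied to $\min(k,1)$, for which $1-p\ge1/e$ on a unit interval, it gives the lower bound.

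For \eqref{balls} we drop the index $j$. Let $0\le\phi\le1$ be equal to $1$ on the ball and to $0$ outside the doubled ball, with $|\nabla\phi|\le1/r$. Testing \eqref{defp} with $1-\phi$ yields $\sigma\le\io\phi+\sqrt\sigma\,\|\nabla\phi\|$, hence $\sigma\le Cr^{n-2}$. Also $\sigma\le C\kappa r^n$ by \eqref{capmass}. For the lower bound we may assume, by monotonicity, that $\kappa\le r^{-2}$. Then $\|k(t)\|_{n/2}\le C$, and the H\"older and Sobolev inequalities give
\[
c\,\kappa r^n\le2\iint k(1-p)^2+2\iint kp^2\le2\sigma+C\iint\big(|\nabla p|^2+p^2\big)\le C\sigma.\qedhere
\]
\end{proof}

For any catalyst $q$, let $U_q(t,s)$ be the propagator on $L^2(\Omega)^2$ of the Neumann problem
\begin{equation}\label{linq}
\partial_tu-d_1\Delta u=q\,(v-u),\qquad\partial_tv-d_2\Delta v=q\,(u-v).
\end{equation}
Thus $V_k$ is the restriction of $U_{2k}$ to $X$. If $(a,b)$ solves \eqref{sys}, then both $(a,b)$ and $(a-1,b-1)$ solve \eqref{linq} with $q=k(a+b)$. Solutions $Y=(u,v)$ of \eqref{linq} satisfy
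\begin{equation}\label{enq}
\frac12\frac d{dt}\|Y\|^2+\io\Big(d_1|\nabla u|^2+d_2|\nabla v|^2+q(u-v)^2\Big)=0.
\end{equation}
The system is cooperative, so $U_q$ preserves positivity. It also fixes $(1,1)$ and preserves $\io(u+v)$. Hence it is a contraction in $L^1$ and $L^\infty$, as well as in $L^2$. Its adjoint is the propagator associated with $q$ reversed in time.

\begin{lem}\label{lnash}
For all $q$ and $t\ge s+1$, one has $\|U_q(t,s)Y_0\|_\infty\le C\|Y_0\|_1$.
\end{lem}

\begin{proof}
We follow Nash \cite{N}. Let $\|Y_0\|_1=1$, $d=\min(d_1,d_2)$ and $g(t)=e^{-2d(t-s)}\|Y(t)\|^2$. Identity \eqref{enq} and the inequality $\|Y\|^{2+4/n}\le C\|Y\|_{H^1}^2\|Y\|_1^{4/n}$ give $g'\le-cg^{1+2/n}$. So over a time $1/2$ the propagator maps $L^1$ to $L^2$ with norm at most $C$. By duality it maps $L^2$ to $L^\infty$ with the same bound. We compose the two estimates.
\end{proof}

In particular there is $M=M(\Omega,d_1,d_2)$ such that every solution of \eqref{sys} issued from time $s$ satisfies
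\begin{equation}\label{M}
0\le a,b\le M\qquad\text{for }t\ge s+1.
\end{equation}
The lemma with $q=0$ and the Poincar\'e inequality also give $\|e^{t\Delta}f-\bar f\|_\infty\le Ce^{-ct}\|f\|_1$ for $t\ge2$, where $e^{t\Delta}$ is the Neumann heat semigroup. We can thus fix an integer $T_0=T_0(\Omega)$ such that
\begin{equation}\label{T0}
e^{t\Delta}f\ge\bar f/2\qquad\text{for all }f\ge0,\ t\ge T_0.
\end{equation}

The main ingredient is the following observation estimate. Its left side contains the defect of chemical equilibrium on the whole of $\Omega$, whatever the support of $k$.

\begin{prop}\label{pobs}
For every solution issued from time $s$, every integer $j\ge s+1$ and every $\tau\ge j+1+T_0$,
\[
\sigma_j\,\|(a^2-b^2)(\tau)\|^2\le C\big(E(j)-E(\tau)\big).
\]
\end{prop}

We postpone its proof to Section \ref{s3}.

\begin{proof}[Proof of \eqref{decay} and \eqref{decayinf}]
Since $\bar a+\bar b=2$, we have
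\[
E=\|a-\bar a\|^2+\|b-\bar b\|^2+\tfrac12(\bar a-\bar b)^2.
\]
At times larger than $s+1$, \eqref{M} gives
\[
2|\bar a-\bar b|=|\bar a^2-\bar b^2|\le\|a^2-b^2\|+2M\big(\|a-\bar a\|+\|b-\bar b\|\big),
\]
so that $E\le C(\|\nabla a\|^2+\|\nabla b\|^2+\|a^2-b^2\|^2)$. Let $T_1=T_0+2$ and $j\ge s+1$. We multiply by $\sigma_j\le1$ and integrate over $(j+T_1-1,j+T_1)$. By \eqref{energy} and Proposition \ref{pobs},
\[
\sigma_jE(j+T_1)\le C\big(E(j)-E(j+T_1)\big),
\]
and therefore
\begin{equation}\label{step}
E(j+T_1)\le e^{-c\sigma_j}E(j).
\end{equation}
All but at most $T_1+2$ of the indices in $\Sigma_k(s,t)$ satisfy $s+1\le j\le t-T_1$. Among these indices, one residue class modulo $T_1$ carries at least a fraction $1/T_1$ of the sum. We iterate \eqref{step} along this class and use that $E$ is nonincreasing:
\[
E(t)\le\exp\Big(-\frac c{T_1}\big(\Sigma_k(s,t)-T_1-2\big)_+\Big)E(s).
\]
This gives \eqref{decay} with $\beta=\min\big(c/T_1,\ (\log2)/(T_1+2)\big)$.

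For $t\ge s+2$, Lemma \ref{lnash} gives $\|(a-1,b-1)(t)\|_\infty^2\le CE(t-1)$ and $E(s+1)\le C$. As $\Sigma_k(s+1,t-1)\ge\Sigma_k(s,t)-2$, estimate \eqref{decayinf} follows from \eqref{decay} on $(s+1,t-1)$.
\end{proof}

\section{Heat systems and a weight adapted to the catalyst}\label{s3}

\subsection{An observation estimate}

In this section $u=(u_1,\dots,u_I)$ solves
\begin{equation}\label{heat}
\partial_tu_i-d_i\Delta u_i=f_i,\qquad\partial_nu_i=0\qquad(1\le i\le I)
\end{equation}
for times larger than some $s_0$, with $d_i>0$. We use the equation only through the following property. For $F\in C_c^\infty(\R^I)$ and $\tau>s_0$, the functions $|\nabla u|^2$ and $|f|$ are integrable on the part of $\Omega\times(s_0,\tau)$ where $u\in\operatorname{supp}F$, and for all smooth $\psi$,
\begin{multline}\label{ren}
\Big[\io F(u)\psi\Big]_{s_0}^\tau=\int_{s_0}^\tau\!\!\io\Big(F(u)\,\partial_t\psi+\psi\,F'(u)\cdot f\\
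-\psi\sum_{i,l}d_i\,\partial_{il}F(u)\nabla u_i\cdot\nabla u_l-\sum_id_i\,\partial_iF(u)\nabla u_i\cdot\nabla\psi\Big).
\end{multline}
For the solutions of \eqref{sys} this is the chain rule. For the renormalized solutions of Section \ref{s6} it holds by definition, for almost every $\tau$. By approximation, \eqref{ren} extends to all bounded $\psi\in H^1(\Omega\times(s_0,\tau))$.

\begin{theo}\label{tobs}
Let $k$ be a catalyst, $0\le F\in C_c^\infty(\R^I)$, $\Lambda\ge0$ and $s_0\le s<t\le\tau-T_0$. Let $u$ satisfy \eqref{ren}. Let $\D\ge0$ be a function such that, almost everywhere on the part of $\Omega\times(s,\tau)$ where $u\in\operatorname{supp}F$,
\begin{equation}\label{hyp}
|\nabla u|^2+kF(u)\le\D,\qquad F'(u)\cdot f\le\D+\Lambda F(u).
\end{equation}
Then, with $C$ depending only on $I$, $\max_id_i$ and $\|F''\|_\infty$,
\[
\sigma_k(s,t)\io F(u(\tau))\le C\,e^{\Lambda(\tau-s)}\int_s^\tau\!\!\io\D.
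\]
\end{theo}

\begin{proof}[Proof of Proposition \ref{pobs}]
Take $F(a,b)=\chi(a,b)(a^2-b^2)^2$, where $0\le\chi\in C_c^\infty(\R^2)$ equals $1$ near $[0,M]^2$. By \eqref{M}, after time $j$ we have
\[
kF\le2Mk(a+b)(a-b)^2,\qquad F'\cdot f=-4k(a+b)(a^2-b^2)^2\le0.
\]
So \eqref{hyp} holds with $\Lambda=0$ and with $\D$ equal to $C$ times the integrand in \eqref{energy}. We apply Theorem \ref{tobs} to the interval $(j,j+1)$.
\end{proof}

The proof of Theorem \ref{tobs} takes three steps.

\subsection{Step 1: The weight}

Let $p$ solve \eqref{defp} with $\tilde k=k\mathbf 1_{(s,t)}$ in place of $k$, and extend it by $0$ before time $s$. The right side of \eqref{defp} is bounded, so $p\in H^1(\Omega\times(s_0,\tau))$. We set
\[
\theta=p+p^2,\qquad\text{so that}\qquad0\le\theta\le2,\quad|\nabla\theta|\le3|\nabla p|.
\]
Testing the equation of $p$ with $(1+2p)F(u)$, we get at almost every time
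\begin{equation}\label{theta}
\io F(u)\,\partial_t\theta=\io\Big((1+2p)(1-p)\tilde kF(u)-2F(u)|\nabla p|^2-\sum_i\partial_iF(u)\nabla u_i\cdot\nabla\theta\Big).
\end{equation}
The term $p^2$ was added to the weight in order to produce the negative term $-2F(u)|\nabla p|^2$.

\subsection{Step 2: Weighted energy estimate}

We take $\psi(x,r)=e^{-\Lambda(r-s)}\theta(x,r)$ in \eqref{ren} and insert \eqref{theta}:
\[
e^{-\Lambda(\tau-s)}\io F(u(\tau))\,\theta(\tau)=\int_s^\tau e^{-\Lambda(r-s)}\io(J_1+J_2)\,dx\,dr,
\]
where
\begin{align*}
J_1&=(1+2p)(1-p)\tilde kF+\theta\,(F'\cdot f-\Lambda F)-\theta\sum_{i,l}d_i\,\partial_{il}F\,\nabla u_i\cdot\nabla u_l,\\
J_2&=-2F|\nabla p|^2-\sum_i(1+d_i)\,\partial_iF\,\nabla u_i\cdot\nabla\theta.
\end{align*}
Both vanish where $u\notin\operatorname{supp}F$. Elsewhere $J_1\le C\D$ by \eqref{hyp}. Since $F\ge0$ on $\R^I$, Taylor's formula gives $|F'|^2\le2\|F''\|_\infty F$. Hence
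\[
J_2\le-2F|\nabla p|^2+C\sqrt F\,|\nabla p|\,|\nabla u|\le C|\nabla u|^2\le C\D.
\]
We conclude that
\begin{equation}\label{weighted}
\io F(u(\tau))\,p(\tau)\le C\,e^{\Lambda(\tau-s)}\int_s^\tau\!\!\io\D.
\end{equation}

\subsection{Step 3: Spreading of the weight}

After time $t$, the function $p$ solves the heat equation and has mean $\sigma_k(s,t)$. By \eqref{T0}, $p(\tau)\ge\sigma_k(s,t)/2$ on $\Omega$. Together with \eqref{weighted}, this proves Theorem \ref{tobs}.\qed

\section{The linearized system and end of the proof of Theorem \ref{t1}}\label{s4}

Let $\ee=(1,-1)/\sqrt2$. Each $Y\in X$ can be written $Y=m\ee+Z$, where $m=\langle Y,\ee\rangle$ and both components of $Z$ have mean zero. We put
\[
Q(Y)=m^2-\|Z\|^2.
\]
Let $A=\operatorname{diag}(-d_1\Delta,-d_2\Delta)$ with Neumann conditions, and let $\nu$ be $\min(d_1,d_2)$ times the first positive Neumann eigenvalue. Then $A\ee=0$ and $\|e^{-tA}Z\|\le e^{-\nu t}\|Z\|$. We write $V$ for $V_k$.

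\subsection{Comparison with the linearized system}

\begin{lem}\label{lpert}
For a solution of \eqref{sys} issued from time $s$, the function $Y=(a-1,b-1)$ satisfies
\[
\|Y(t)-V(t,s)Y(s)\|\le4\,\|Y(s)\|_\infty\|Y(s)\|\qquad(t\ge s).
\]
Consequently $\rho_k(s,t)\ge\|V(t,s)\|^2$.
\end{lem}

\begin{proof}
Let $\delta=2\|Y(s)\|_\infty$. The estimate is trivial if $\delta\ge1$. Otherwise $q=k(a+b)$ satisfies $|q-2k|\le\delta k$ and $q\ge k$ after time $s$. Let $W(t)=Y(t)-V(t,s)Y(s)$ and $\omega=W_1-W_2$. Then
\[
\frac12\frac d{dt}\|W\|^2\le-\io2k\omega^2-\io(q-2k)(a-b)\,\omega\le\frac{\delta^2}8\io q(a-b)^2,
\]
and \eqref{energy} gives $\|W(t)\|^2\le\delta^2\|Y(s)\|^2/8$. For the last claim, take $Y(s)=\varepsilon Y_0$ with $Y_0\in X$ bounded, let $\varepsilon\to0$, and use the density of such $Y_0$ in $X$.
\end{proof}

\subsection{A cone of slowly decaying states}

\begin{lem}\label{lslow}
If $q\le4k$, then $U=U_q(t,s)$ satisfies
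\[
1-\langle U\ee,\ee\rangle\le C\sigma_k(s,t),\qquad\|U\ee-\ee\|^2+\|U^*\ee-\ee\|^2\le C\sigma_k(s,t).
\]
\end{lem}

\begin{proof}
Let $\sigma=\sigma_k(s,t)$ and $w=1-p$, with $p$ given by \eqref{defp}. Let $\tilde w\in[0,1]$ solve the Neumann problem $\partial_t\tilde w-d_1\Delta\tilde w+4k\tilde w=0$, $\tilde w(s)=1$, and put $\tilde\sigma=1-\io\tilde w(t)$. As in \eqref{capen}, $\iint(d_1|\nabla\tilde w|^2+4k\tilde w^2)\le\tilde\sigma$. Differentiating $\io w\tilde w$ gives
\[
\tilde\sigma\le1-\io(w\tilde w)(t)=\int_s^t\!\!\io\Big((1+d_1)\nabla w\cdot\nabla\tilde w+5kw\tilde w\Big)\le C\sqrt{\sigma\tilde\sigma}.
\]
Thus $\tilde\sigma\le C\sigma$. Now let $(u,v)$ solve \eqref{linq} with data $(1,0)$ at time $s$. As $u,v\ge0$, we have $\partial_tu-d_1\Delta u+4ku\ge0$, so $u\ge\tilde w$. Since $(1,-1)=2(1,0)-(1,1)$ and $\io(u+v)=1$,
\[
\langle U\ee,\ee\rangle=\io(u-v)(t)=2\io u(t)-1\ge1-2\tilde\sigma.
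\]
The second estimate follows because $U$ and $U^*$ are contractions.
\end{proof}

This leads to an invariant cone, of the kind familiar from hyperbolic dynamics.

\begin{lem}\label{lcone}
There is $\varepsilon_0=\varepsilon_0(\Omega,d_1,d_2)>0$ with the following property. If $q\le4k$, $\sigma_j\le\varepsilon_0$, $Y\in X$ and $Q(Y)\ge0$, then
\[
Q\big(U_q(j+1,j)Y\big)\ge e^{-C\sigma_j}Q(Y).
\]
\end{lem}

\begin{proof}
Write $U=U_q(j+1,j)$, $\sigma=\sigma_j$, $Y=m\ee+Z$ and $UY=m'\ee+Z'$. For $j\le t\le j+1$, the function $W(t)=U_q(t,j)Z$ satisfies
\[
\langle W(t),\ee\rangle^2=\langle Z,U_q(t,j)^*\ee-\ee\rangle^2\le C\sigma\|Z\|^2.
\]
By \eqref{enq}, $\frac d{dt}\|W\|^2\le-2\nu(\|W\|^2-\langle W,\ee\rangle^2)$. Hence $\|UZ\|^2\le(e^{-2\nu}+C\sigma)\|Z\|^2$. Lemma \ref{lslow} also gives
\[
|m'-m|\le C\sigma|m|+C\sqrt\sigma\,\|Z\|,\qquad\|Z'\|\le\|UZ\|+C\sqrt\sigma\,|m|.
\]
Using $m'^2\ge m^2-2|m||m'-m|$ and Young's inequality, we find $C_1$ such that
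\begin{align*}
Q(UY)&\ge(1-C\sigma)m^2-C\sqrt\sigma\,|m|\,\|Z\|-(e^{-2\nu}+C\sigma)\|Z\|^2\\
&\ge(1-C_1\sigma)m^2-(e^{-\nu}+C_1\sigma)\|Z\|^2.
\end{align*}
If $\sigma\le\varepsilon_0:=(1-e^{-\nu})/(2C_1)$, this is at least $(1-C_1\sigma)Q(Y)\ge e^{-2C_1\sigma}Q(Y)$.
\end{proof}

\subsection{Logarithmic convexity}

To reach the cone from time $0$, we use the classical backward uniqueness argument, see \cite{BT}. Its quantitative form will give Theorem \ref{t3}(ii).

\begin{lem}\label{llog}
The range of $V(t,0)$ is dense in $X$. With $\kappa(s)=\|k(s)\|_\infty$,
\[
\|V(t,0)\|\ge\exp\Big(-\int_0^t\big(4\kappa(s)+8s\,\kappa(s)^2\big)\,ds\Big).
\]
\end{lem}

\begin{proof}
Let $0\ne W_0\in X$ and $W(r)=V(t,t-r)^*W_0$. Then $W'+AW+B(r)W=0$ with $\|B(r)\|\le4\kappa(t-r)$. For some small $r_0\ge0$, $W(r_0)$ is a nonzero element of $H^1$, so that $W'$ and $AW$ belong to $L^2(r_0,t;X)$. As long as $W\ne0$, the frequency $N=\langle AW,W\rangle/\|W\|^2$ satisfies
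\[
N'\|W\|^2=-2\|AW-NW\|^2-2\langle AW-NW,BW\rangle\le\tfrac12\|BW\|^2.
\]
Therefore
\[
N'(r)\le8\kappa(t-r)^2,\qquad\frac d{dr}\log\|W\|\ge-N(r)-4\kappa(t-r).
\]
It follows that $W$ never vanishes. So $V(t,0)^*$ is injective, and $V(t,0)$ has dense range. For $W_0=\ee$ we can take $r_0=0$, and $N(0)=0$. Integrating the two inequalities then gives the lower bound.
\end{proof}

\subsection{Proof of (i), (ii) and (iii)}

(i) If $\sum\sigma_j=\infty$, convergence follows from \eqref{decay}. Suppose that $\sum\sigma_j<\infty$, and choose $J$ such that $\sigma_j\le\varepsilon_0$ for $j\ge J$. The set $\{Q>0\}$ is open and nonempty. By Lemma \ref{llog} there is a bounded $Y_0\in X$ with $Q(V(J,0)Y_0)>0$. Consider the solution of \eqref{sys} with data $(1,1)+\varepsilon Y_0$. For small $\varepsilon>0$ we have $\|Y(t)\|_\infty\le1$ at all times, so $q=k(a+b)\le4k$. Also $Q(Y(J))>0$, by Lemma \ref{lpert}. Lemma \ref{lcone} now gives
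\[
E(j)\ge Q(Y(j))\ge\exp\Big(-C\sum_{i\ge J}\sigma_i\Big)Q(Y(J))>0\qquad(j\ge J),
\]
and this solution does not converge to $(1,1)$.

\smallskip

(ii) Suppose that $\sigma_k(s,s+T)\ge\delta>0$ for all $s$. We may take $T$ to be an integer. By subadditivity, any $T$ consecutive terms $\sigma_j$ add up to at least $\delta$. Hence
\begin{equation}\label{lingrowth}
\Sigma_k(s,t)\ge\delta\Big(\frac{t-s}T-1\Big),
\end{equation}
and \eqref{decay} gives \eqref{unif}. Conversely, \eqref{unif} and Lemma \ref{lpert} imply
\begin{equation}\label{Vexp}
\|V(t,s)\|\le\Gamma e^{-\lambda(t-s)/2}\qquad(t\ge s\ge0)
\end{equation}
with $\Gamma=\sqrt\gamma$. Whenever \eqref{Vexp} holds, we can choose $T$ such that $\|V(s+T,s)\|\le1/2$ for all $s$. Lemma \ref{lslow} then gives $C\sigma_k(s,s+T)\ge1/2$.

\smallskip

(iii) It remains to deduce \eqref{unif} from \eqref{Vexp}, with the same $\lambda$. We have just seen that \eqref{Vexp} implies \eqref{lingrowth}. Take a solution issued from time $s$, and set $t_i=s+2+i$ and $\delta_i=4\|Y(t_i)\|_\infty$. By \eqref{decayinf} and \eqref{lingrowth}, $\sum_i\delta_i$ is bounded independently of $s$ and of the data. We write
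\[
Y(t_i)=V(t_i,t_0)Y(t_0)+\sum_{l<i}V(t_i,t_{l+1})\big[Y(t_{l+1})-V(t_{l+1},t_l)Y(t_l)\big].
\]
By Lemma \ref{lpert}, the numbers $\xi_i=e^{\lambda i/2}\|Y(t_i)\|$ satisfy $\xi_i\le\Gamma\xi_0+\Gamma e^{\lambda/2}\sum_{l<i}\delta_l\xi_l$. The discrete Gronwall lemma gives $\xi_i\le\Gamma\exp\big(\Gamma e^{\lambda/2}\sum_l\delta_l\big)\xi_0$. Since $E$ is nonincreasing, \eqref{unif} follows. Theorem \ref{t1} is proved.\qed

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s5}

\subsection{Proof of Theorem \ref{t2}}

In this subsection the constants may also depend on $\bar\kappa$. The upper bound holds for every $k'\ge k$, by \eqref{decay} and the monotonicity of the capacity.

For the lower bound, let $G_\kappa$ be the propagator of \eqref{lin} on $X$ over a unit time when $k$ is the constant $\kappa\in\R$. By its Dyson series, $G_\kappa$ is an entire function of $\kappa$ with values in $\mathcal L(X)$. A continuous linear form on $\mathcal L(X)$ which vanishes at $G_\kappa$ for all $\kappa\in[\bar\kappa,\bar\kappa+1]$ therefore vanishes at $G_0=e^{-A}$. By the Hahn--Banach theorem, $G_0$ lies in the closed linear span of these operators. On the other hand,
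\[
Q(G_0Y)\ge m^2-e^{-2\nu}\|Z\|^2\ge e^{-\nu}Q(Y)+(e^{-\nu}-e^{-2\nu})\|Y\|^2.
\]
We can thus fix a finite sum $G=\sum_ic_iG_{\kappa_i}$, with $c_i\in\R$ and $\kappa_i\in[\bar\kappa,\bar\kappa+1]$, such that
\[
Q(GY)\ge e^{-\nu}Q(Y)\qquad\text{for all }Y\in X.
\]

Let $J=\lceil t\rceil$, so that $\Sigma:=\Sigma_k(0,t)=\sum_{j<J}\sigma_j$. Call $j<J$ \emph{large} if $\sigma_j>\varepsilon_0$. The number $\ell$ of large indices is at most $\Sigma/\varepsilon_0$. In the product $V(J,J-1)\cdots V(1,0)$, replace $V(j+1,j)$ by $G$ for each large $j$, and call the result $\Pi$. By Lemma \ref{lcone},
\[
\|\Pi\|^2\ge Q(\Pi\ee)\ge e^{-C\Sigma-\nu\ell}.
\]
Expanding each $G$ expresses $\Pi$ as a linear combination of operators $V_{k'}(J,0)$. Here $k'$ equals one of the $\kappa_i$ on each large interval and equals $k$ elsewhere, so $k\le k'\le\bar\kappa+1$. The absolute values of the coefficients add up to $(\sum|c_i|)^\ell$. Hence one of these catalysts satisfies
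\[
\rho_{k'}(0,t)\ge\rho_{k'}(0,J)\ge\|V_{k'}(J,0)\|^2\ge\Big(\sum|c_i|\Big)^{-2\ell}e^{-C\Sigma-\nu\ell}.
\]
Since $\ell\le\Sigma/\varepsilon_0$, this proves \eqref{two}. With $K(t)=\int_0^t\!\io k$, estimate \eqref{capmass} gives
\[
K(t)/(e\bar\kappa)\le\Sigma_k(0,t)\le K(t)+1,
\]
and criterion \eqref{mean} follows.

Finally, let $d_1=d_2$. Then $V(t,0)\ee=w(t)\ee$, where $\partial_tw-d_1\Delta w=-4kw$ and $w(0)=1$. We have $w\ge e^{-4\bar\kappa t}$ and $\frac d{dt}\io\log w\ge-4\io k$. Jensen's inequality gives $\rho_k(0,t)\ge\|w(t)\|^2\ge e^{-8K(t)}$.\qed

\subsection{A catalyst which cancels the slow mode}

\begin{lem}\label{lburst}
If $d_1\ne d_2$, there is a smooth catalyst $k_*$, with compact support in $\overline\Omega\times(0,3)$, such that $\langle V_{k_*}(3,0)\ee,\ee\rangle=0$.
\end{lem}

\begin{proof}
For fixed $k$, the function $\mu\mapsto\langle V_{\mu k}(3,0)\ee,\ee\rangle$ is continuous on $[0,1]$ and equals $1$ at $\mu=0$. So it suffices to find $k$ for which it is negative at $\mu=1$.

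We use the unknowns $z=u+v$ and $y=u-v$. Then $\langle V_k(3,0)\ee,\ee\rangle=\io y(3)$ for the solution of \eqref{lin} with $(z,y)(0)=(0,1)$. Without catalyst, the evolution over a unit time is
\[
(z,y)\mapsto(S_+z+S_-y,\ S_-z+S_+y),\qquad S_\pm=\tfrac12\big(e^{d_1\Delta}\pm e^{d_2\Delta}\big).
\]
Fix a nonconstant $\phi\in C^\infty(\overline\Omega)$ with values in $[\frac13,\frac23]$. Since $d_1\ne d_2$, the eigenfunction expansion shows that $S_-\phi\ne0$. Fix a constant $0<\vartheta<\min(1,\|S_-\phi\|^2)$, and let
\[
\phi_0=\phi,\qquad\phi_1=\vartheta,\qquad\phi_2=1-\phi.
\]
Take $0\le\zeta\in C_c^\infty(0,1)$ with integral $1$. For $0<\eta<1$, consider the three pulses
\[
k^\eta(x,t)=\sum_{i=0}^2\frac1{4\eta}\,\zeta\Big(\frac{t-i}\eta\Big)\log\frac1{\phi_i(x)}.
\]
During pulse $i$, in the time variable $r=(t-i)/\eta\in[0,1]$, system \eqref{lin} reads
\[
Y'=-\eta AY-\zeta(r)B_iY,
\]
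with $B_i$ bounded and independent of $\eta$. As $\eta\to0$, $e^{-\eta rA}$ tends strongly to the identity. By Duhamel's formula and Gronwall's lemma, the propagator of the pulse tends strongly to that of $Y'=-\zeta B_iY$, which is $(z,y)\mapsto(z,\phi_iy)$. The free evolutions of length $1-\eta$ also converge strongly. All these maps are contractions, so we may pass to the limit in their product.

In the limit, the first pulse and the first free evolution lead to $(z,y)=(S_-\phi,S_+\phi)$. The second pulse and the second free evolution lead to $y=S_-^2\phi+\vartheta S_+^2\phi$. The third pulse multiplies $y$ by $1-\phi$, and the last free evolution preserves its mean. Since $S_-$ is self-adjoint and $S_-1=0$,
\[
\lim_{\eta\to0}\langle V_{k^\eta}(3,0)\ee,\ee\rangle=\io(1-\phi)\big(S_-^2\phi+\vartheta S_+^2\phi\big)\le-\|S_-\phi\|^2+\vartheta<0.
\]
We take $k=k^\eta$ with $\eta$ small.
\end{proof}

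\subsection{Proof of Theorem \ref{t3}}

(i) We set
\[
k(x,t)=\sum_{j\ge4}k_*(x,t-2^j),\qquad\tau_j=3\cdot2^{j-2}.
\]
For $j\ge4$ we have $V(\tau_{j+1},\tau_j)=G'V_*G$, where $V_*=V_{k_*}(3,0)$ and $G,G'$ are free evolutions of length at least $2^{j-2}$. Let $P$ be the orthogonal projection of $X$ onto $\R\ee$. By Lemma \ref{lburst}, $PV_*P=0$. Hence
\[
\|V(\tau_{j+1},\tau_j)\|=\|G'V_*(G-P)+(G'-P)V_*P\|\le2e^{-\nu2^{j-2}}.
\]
Take any solution issued from time $0$, and let $\xi_j=\|Y(\tau_j)\|$. On $(\tau_j,2^j)$ the nonlinear and linearized systems coincide, and $\|Y(2^j)\|_\infty\le C\xi_j$ by Lemma \ref{lnash}. Lemma \ref{lpert}, applied from time $2^j$, gives a constant $C_2\ge1$ such that
\[
\xi_{j+1}\le\eta_j\xi_j,\qquad\eta_j:=C_2\big(e^{-\nu2^{j-2}}+\xi_j\big).
\]
Since $e^{-\nu2^{j-1}}\le\eta_je^{-\nu2^{j-2}}$, it follows that $\eta_{j+1}\le\eta_j^2$.

As $k_*\not\equiv0$, we have $\sum\sigma_j=\infty$. So by \eqref{decayinf} there is $J\ge4$, independent of the data, such that $\eta_J\le1/2$. Then $\eta_j\le2^{-2^{j-J}}$ for $j\ge J$. For such $j$ and $\tau_{j+1}\le t\le\tau_{j+2}=3\cdot2^j$, we obtain
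\[
\|Y(t)\|\le\eta_j\|Y(0)\|\le2^{-t/(3\cdot2^J)}\|Y(0)\|.
\]
Since $E(t)\le E(0)$ for $t\le\tau_{J+1}$, this proves \eqref{exp}.

\smallskip

(ii) Let $\kappa(s)=\|k(s)\|_\infty$ and $g(t)=\int_0^t(1+s)\kappa(s)\,ds$. Since $\kappa$ is bounded, \eqref{exp} and Lemmas \ref{lpert} and \ref{llog} give $g(t)\ge c'(1+t)-C'$ for some $c',C'>0$. Integrating by parts,
\[
\int_0^t\kappa=\frac{g(t)}{1+t}+\int_0^t\frac{g(s)}{(1+s)^2}\,ds\ge c'\log(1+t)-C'.
\]
This ends the proof.\qed

\section{Complex balanced networks}\label{s6}

Theorem \ref{tobs} requires no bound on the solution, so it applies to reactions of any order. Fix $u_\infty\in(0,\infty)^I$ and write $\hat u=(u_i/u_{\infty,i})_i$. For $1\le l\le L$, let $\mathcal G_l$ be a finite connected directed graph with at least two vertices. Its vertices are points $y\in\mathbb N^I$, and its edges $y\to y'$ carry weights $c_{yy'}>0$. We assume \emph{complex balance}: at each vertex of $\mathcal G_l$, the incoming and the outgoing weights have the same sum. Given catalysts $k_1,\dots,k_L$, we consider \eqref{heat} with
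\[
f=\sum_lk_lR_l(u),\qquad R_l(u)=\sum_{y\to y'\text{ in }\mathcal G_l}c_{yy'}\,\hat u^y\,(y'-y).
\]
Let $S$ be the span of all the vectors $y'-y$, and let
\[
g_l(u)=\sum_{y\to y'\text{ in }\mathcal G_l}c_{yy'}(\hat u^y-\hat u^{y'})^2,\qquad h(u)=\sum_i\big(u_i\log\hat u_i-u_i+u_{\infty,i}\big).
\]
As in \cite{DPT}, we assume that there is no boundary equilibrium. This means that $u_\infty$ is the only zero of $\sum_lg_l$ in $(u_\infty+S)\cap[0,\infty)^I$.

The data are nonnegative, with finite entropy $H=\io h(u)$ and with mean in $u_\infty+S$. By a solution we mean a global renormalized solution in the sense of Fischer \cite{F1}, which thus satisfies \eqref{ren}, such that $\bar u(t)\in u_\infty+S$ and, for $s<t$,
\begin{equation}\label{ent}
H(t)+\int_s^t\!\!\io\D_0\le H(s),
\end{equation}
where
\[
\D_0=4\sum_id_i|\nabla\sqrt{u_i}|^2+\sum_lk_l\sum_{y\to y'\text{ in }\mathcal G_l}c_{yy'}\big(\hat u^{y/2}-\hat u^{y'/2}\big)^2.
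\]
Such solutions exist for all these data by \cite{F1,F2}; see \cite[Section 2]{DPT}, where the lower bound on the rates is not used for this purpose. We disregard a null set of times and identify $H$ with a nonincreasing function.

\begin{theo}\label{tnet}
\begin{enumerate}
\item[(i)] Assume that $k_l\le\Theta(1+k_{l'})$ for some $\Theta$ and all $l,l'$. Let $T\ge1$ and $H_0>0$. There is $\beta>0$, depending only on $\Omega$, the $d_i$, the network, $\Theta$, $T$ and $H_0$, such that every solution with $H(0)\le H_0$ satisfies
\[
H(t)\le2\exp\Big(-\beta\sum_{0\le jT<t}\min_l\sigma_{k_l}\big(jT,(j+1)T\big)\Big)H(0).
\]
\item[(ii)] If $k_1=\dots=k_L=k$, then all solutions, from all initial times, converge to $u_\infty$ in $L^1$ if and only if $\sum_j\sigma_j=\infty$.
\end{enumerate}
\end{theo}

The hypothesis in (i) holds for a common catalyst, and for arbitrary bounded ones. For bounded catalysts, exponential convergence thus holds as soon as $\inf_s\int_s^{s+T}\!\io k_l>0$ for each $l$. The reactions may take place on moving measurable sets, and need never be active at the same time. We do not treat unbounded catalysts which are not comparable, nor degenerate diffusion; some cases of both are covered by \cite{DPT}.

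\begin{proof}
(i) The constants now have the same dependence as $\beta$. By Jensen's inequality, $\bar u(t)$ stays in the compact set $\mathcal K=\{z\in u_\infty+S:\ z\ge0,\ h(z)\le H_0\}$. We claim that $h\le C\sum_lg_l$ on $\mathcal K$. Away from $u_\infty$ this follows from compactness. At $z=u_\infty+\zeta$ with $\zeta\in S$ small, $h(z)=O(|\zeta|^2)$, and the quadratic part of $\sum_lg_l$ is $\sum c_{yy'}((y-y')\cdot\hat\zeta)^2$. This form vanishes only if $\hat\zeta\perp S$. In that case $\zeta\cdot\hat\zeta=0$, so $\zeta=0$. The claim follows.

Let $F_l=\chi^2g_l$, where $\chi\in C_c^\infty(\R^I)$ equals $1$ on $\mathcal K$. Then $\sqrt{F_l(u)}$ is a Lipschitz function of $(\sqrt{u_i})_i$. Moreover
\[
\big\|\sqrt{u_i}-\sqrt{\bar u_i}\big\|\le2\big\|\sqrt{u_i}-\overline{\sqrt{u_i}}\big\|\le C\|\nabla\sqrt{u_i}\|.
\]
With the claim and the logarithmic Sobolev inequality, this gives
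\begin{equation}\label{HF}
H=h(\bar u)+\sum_i\io u_i\log\frac{u_i}{\bar u_i}\le C\io\D_0+C\sum_l\io F_l(u).
\end{equation}

Next we check \eqref{hyp}. Complex balance implies $\sum c_{yy'}(y'-y)=0$ on each $\mathcal G_l$. So in $R_l$ we may replace $\hat u^y$ by $\hat u^y-\hat u^{y_0}$, for a fixed vertex $y_0$, and connectedness gives $|R_l|^2\le Cg_l$. Where $u\in\operatorname{supp}\chi$, we have $|\nabla u|^2+\sum_lk_lg_l(u)\le C\D_0$, and therefore
\[
F_l'(u)\cdot f\le C\sum_{l'}k_{l'}\sqrt{F_l\,g_{l'}}\le C\D_0+C\Theta(1+k_l)F_l\le C\D_0+CF_l.
\]
Thus Theorem \ref{tobs} applies to $k_l$ and $F_l$ on the interval $(jT,(j+1)T)$, with $\D=C\D_0$ and $\Lambda=C$. Let $\underline\sigma_j=\min_l\sigma_{k_l}(jT,(j+1)T)$. We multiply \eqref{HF} by $\underline\sigma_j$ and integrate over the unit interval starting at $(j+1)T+T_0$. Using \eqref{ent}, we obtain as for \eqref{step}
\[
H\big((j+T_1)T\big)\le e^{-c\underline\sigma_j}H(jT).
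\]
The summation over $j$ is done as in Section \ref{s2}.

\smallskip

(ii) If $\sum\sigma_j=\infty$, then $\sum_j\sigma_k(s+j,s+j+1)=\infty$ for every $s$, by Lemma \ref{lcap}. So $H\to0$ by (i), and this implies convergence in $L^1$.

Suppose that $\sum\sigma_j<\infty$. Fix a unit vector $\zeta\in S$, and $F\in C_c^\infty(\R^I)$ equal to $\zeta\cdot(u-u_\infty)$ near $u_\infty$. Take a solution with constant data $u_\infty+\varepsilon\zeta$ at an integer time $s$, with $\varepsilon>0$ small, so that $H(s)\le C\varepsilon^2$. We use \eqref{ren} with $\psi=1-p$, where $p$ solves \eqref{defp}, and we express $\partial_t\psi$ by that equation. By \eqref{capen} and \eqref{ent},
\[
\Big|\io F(u(\tau))(1-p(\tau))-\varepsilon\Big|\le C\int_s^\tau\!\!\io\Big(\D_0+|\nabla p|^2+k(1-p)\Big)\le C\varepsilon^2+C\sum_{j\ge s}\sigma_j,
\]
with $C$ independent of $\varepsilon$, $s$ and $\tau$. We choose $\varepsilon$ small and then $s$ large, so that the right side is at most $\varepsilon/2$. Then $\io|F(u(\tau))|\ge\varepsilon/2$ for almost every $\tau>s$. Since $F$ is Lipschitz and $F(u_\infty)=0$, this solution does not converge to $u_\infty$ in $L^1$.
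\end{proof}

\end{document}
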